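# A short proof of the Herman-Protocol Conjecture, sharp for every ring size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof that Herman's protocol on a ring of $N$ processes stabilizes in expected time at most $4N^2/27$. We encode the tokens as the sign changes of a $\pm1$ sequence and follow the mean square of its sums over arcs of lengths about $N/3$ and $2N/3$. The proof rests on one variance computation and one union bound. It also gives the exact worst case for every $N$.

## 1. Introduction

In Herman's protocol [6], $N\ge3$ processes form a ring and an odd number of them hold a token. At each step, every token independently stays put or moves one place clockwise, each with probability $1/2$. Two tokens that land on the same process annihilate. Let $T$ be the first time at which only one token remains. The number $N$ may be even or odd.

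**Theorem 1.** *From every initial configuration, $\mathbb E T\le \frac4{27}N^2$.*

### Previous results

McIver and Morgan [7] showed that $\mathbb ET=4g_1g_2g_3/N$ for three tokens separated by gaps $g_1,g_2,g_3$, and they conjectured Theorem 1. Feng and Zhang [3] and Haslegrave [5] extended this cubic to any number of tokens, obtaining the bounds $N^2/6$ and $(\pi^2-8)N^2/12$ respectively. Two independent proofs of Theorem 1 followed.

* **Bruna, Grigore, Kiefer, Ouaknine and Worrell** [1] subtract a quintic polynomial in the gaps from the cubic. They compute the drift of the result. They then maximize it over simplices of arbitrary dimension, using induction, first- and second-order conditions, and several combinatorial identities.

* **Csóka and Mészáros**, in work later extended with **Pongrácz** [2], gave the simplest earlier proof that I know. For tokens at $x_1<\dots<x_K$ they use the potential $\Psi=|\sum_j(-1)^je^{\pi i x_j/N}|^2$. They check its invariance properties, prove $\Psi\le1$ geometrically, and compute its drift to bound the time until three tokens remain. They then switch to the exact three-token formula. The switch requires a further inequality, comparing the trigonometric function $\Psi$ with the cubic $1-27g_1g_2g_3/N^3$ on all three-token configurations.

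### What is new

Section 2 is a complete proof of Theorem 1, based on a new potential and using no earlier result about the protocol. The main observation is that the known cubic is, up to an affine change, a sum of two mean squares, one belonging to an arc and one to the complementary arc. A union bound on one of these two terms replaces both the optimization in [1] and the comparison inequality in [2]. The proof needs no three-token formula, trigonometry or calculus.

The same argument gives a stronger result. Call a configuration *balanced* if it has exactly three tokens and its gaps differ by at most one.

**Theorem 2.** *For every $N\ge3$, the maximum of $\mathbb ET$ over all initial configurations is*
$$
\frac4N\Big\lfloor \frac N3\Big\rfloor\Big\lfloor \frac{N+1}3\Big\rfloor\Big\lfloor \frac{N+2}3\Big\rfloor ,
$$
*and it is attained exactly at the balanced configurations.*

The bound $4N^2/27$ of [1, 2] is attained only when $3$ divides $N$. To my knowledge, Theorem 2 is new for general $N$. It is proved in Section 3, which is not needed for Theorem 1.

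Two ideas are borrowed. The $\pm1$ encoding is a form of Herman's bit representation [6], and is the standard correspondence between annihilating walks and the voter model (see [4]). The idea of using a separate nonnegative potential to pay for the time spent with five or more tokens comes from [2].

## 2. Proof of Theorem 1

### Spins and arcs

Number the processes clockwise by residues modulo $N$, and consider a configuration with $K$ tokens. Choose *spins* $s:\mathbb Z\to\{\pm1\}$ such that
$$
s(x)\ne s(x-1)\iff \text{process } x \bmod N \text{ holds a token}.
$$
This determines $s$ up to a global sign, which will not matter. Since $K$ is odd, $s(x+N)=-s(x)$.

Primes denote values after one step from the given configuration. Passing a token from $x$ to $x+1$ changes the number of tokens at both places by one, and annihilation reduces these numbers modulo $2$. So $s'$ is obtained by flipping $s(x)$ exactly when process $x\bmod N$ passes a token. Hence any $N$ consecutive new spins are independent, and
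$$
\mathbb E\,s'(x)=\frac{s(x)+s(x-1)}2,\qquad
\operatorname{Var}s'(x)=\begin{cases}1&\text{if $x \bmod N$ holds a token,}\\0&\text{otherwise.}\end{cases}
\tag{1}
$$

Write $\langle\cdot\rangle$ for the average over one period of an $N$-periodic function of $x$. For $0\le n\le N$, consider the arcs $\{x+1,\dots,x+n\}$ of length $n$, and put
$$
W_n(x)=s(x+1)+\dots+s(x+n),\qquad Q_n=\big\langle W_n(x)^2\big\rangle .
$$
Let $P_n$ be the fraction of these $N$ arcs that hold an odd number of tokens. Equivalently, $P_n$ is the fraction of $x$ with $s(x+n)\neq s(x)$.

Exactly one of an arc and its complement holds an odd number of tokens. Also, an arc of length $n$ holds $Kn/N$ tokens on average. Therefore
$$
P_n+P_{N-n}=1,\qquad P_n\le \frac{Kn}N .
\tag{2}
$$
The inequality is an equality if no arc of length $n$ holds more than one token.

**Lemma 3.** $\displaystyle \mathbb E\,Q_n'-Q_n=\frac{Kn}N-P_n$.

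*Proof.* Put $a=W_n(x)$ and $b=W_n(x-1)$. By (1), $W_n'(x)$ has mean $(a+b)/2$, and its variance $v$ is the number of tokens in the arc. Thus
$$
\mathbb E\big[W_n'(x)^2\big]=v+\Big(\frac{a+b}2\Big)^2=v+\frac{a^2+b^2}2-\Big(\frac{a-b}2\Big)^2 .
$$
Since $a-b=s(x+n)-s(x)$, averaging the right side over $x$ gives $Kn/N+Q_n-P_n$. ∎

**Lemma 4.** *We have*
$$
Q_n\ge n^2-\frac{2K}{3N}(n^3-n),
$$
*with equality if no arc of length less than $n$ holds more than one token. In particular, equality holds when $K=1$.*

*Proof.* Expand the square and apply (2):
$$
Q_n=\sum_{i,j=1}^n\big\langle s(x+i)s(x+j)\big\rangle
=\sum_{i,j=1}^n\big(1-2P_{|i-j|}\big)
\ge n^2-\frac{2K}N\sum_{i,j=1}^n|i-j| .
$$
The last sum equals $(n^3-n)/3$. ∎

### The potential

Split $N$ into an odd length $m\approx 2N/3$ and a remainder $\ell\approx N/3$, and define a constant $c$:
$$
m=2\lfloor N/3\rfloor+1,\qquad \ell=N-m,\qquad c=\ell^2-\frac2N(\ell^3-\ell).
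$$
Lemma 4 shows that
$$
K\le3\ \Longrightarrow\ Q_\ell\ge c. \tag{3}
$$
Our potential is
$$
\boxed{\ \Phi=Q_m+\max(Q_\ell,\,c).\ }
$$
It has three properties.

**(A) Always $\Phi\ge 1+c$.** A sum of an odd number of spins is a nonzero integer, so $Q_m\ge1$.

**(B) If $K=1$, then $\Phi=(N^2+2)/3$.** By (3), Lemma 4 and $m+\ell=N$,
$$
\Phi=Q_m+Q_\ell=m^2+\ell^2-\tfrac23\,(m^2-m\ell+\ell^2-1)=\frac{N^2+2}3 .
$$

**(C) If $K\ge3$, then the drift $\delta=\mathbb E\,\Phi'-\Phi$ is at least $2$.**

Suppose first that $Q_\ell\ge c$. Then $\Phi=Q_m+Q_\ell$ and $\Phi'\ge Q_m'+Q_\ell'$. Lemma 3 and (2) give
$$
\delta\ \ge\ \frac{K(m+\ell)}N-(P_m+P_\ell)\ =\ K-1\ \ge\ 2. \tag{4}
$$

Suppose instead that $Q_\ell<c$. Then $\Phi=Q_m+c$ and $\Phi'\ge Q_m'+c$. By (3) we have $K\ge5$. Hence $N\ge5$, and so $m\ge(2N-1)/3\ge 3N/5$. Lemma 3 gives
$$
\delta\ \ge\ \frac{Km}N-P_m\ \ge\ 5\cdot\frac35-1\ =\ 2. \tag{5}
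$$

### Conclusion

Let $\Phi_t$ and $\delta_t$ be the potential and its drift at time $t$. Summing expected increments and using (C), we get for every $t$
$$
2\,\mathbb E\min(t,T)\ \le\ \mathbb E\sum_{j<\min(t,T)}\delta_j\ =\ \mathbb E\,\Phi_{\min(t,T)}-\Phi_0 .
$$
There are finitely many configurations, so $\Phi$ is bounded and $\mathbb ET<\infty$. Letting $t\to\infty$ and using (B) and (A),
$$
2\,\mathbb ET\ \le\ \mathbb E\sum_{j<T}\delta_j\ =\ \frac{N^2+2}3-\Phi_0\ \le\ \frac{N^2+2}3-(1+c). \tag{6}
$$

Write $\ell=N/3+u$. Then $u=-1,-\frac13,\frac13$ for $N\equiv0,1,2 \pmod 3$ respectively. Substituting in the definition of $c$ gives
$$
1+c=\frac{N^2}{27}+\frac23+(1-u^2)\Big(1+\frac{2u}N\Big).
$$
So (6) becomes
$$
\mathbb ET\ \le\ \frac{4N^2}{27}-\frac{1-u^2}{2}\Big(1+\frac{2u}N\Big). \tag{7}
$$
The subtracted term is nonnegative, because $|u|\le1$ and $N\ge3$. This proves Theorem 1. ∎

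## 3. Proof of Theorem 2

We first check that the right side of (7) is the value stated in Theorem 2. This is clear when $3$ divides $N$. Otherwise the balanced gaps are $N/3+u$, $N/3+u$ and $N/3-2u$. Their product times $4/N$ is
$$
\frac{4N^2}{27}-4u^2\Big(1+\frac{2u}N\Big),
$$
and $4u^2=4/9=(1-u^2)/2$, as required.

It remains to find the initial configurations for which both inequalities in (6) are equalities. One token gives $T=0$, which is below the bound. Put $q=\lfloor N/3\rfloor$, so that $m=2q+1$.

**Three tokens.** The number of tokens never increases, so by (3) we have $\Phi=Q_m+Q_\ell$ at all times. The drift is therefore exactly $2$ before time $T$, and the first inequality in (6) is an equality. The second is an equality exactly when, initially, $Q_m=1$ and $Q_\ell=c$.

The condition $Q_m=1$ says that every block of $2q+1$ consecutive spins contains at least $q$ spins of each sign. The maximal runs of equal spins have the gaps as their lengths. The configuration is balanced exactly when all gaps lie in $\{q,q+1\}$.

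* Suppose the configuration is balanced. If a block contains a whole run of one sign, it has at least $q$ spins of that sign. If it does not, it meets at most one run of the opposite sign, so it again has at least $m-(q+1)=q$ spins of the first sign. Thus $Q_m=1$. Moreover $\ell\le q+1$, so no arc of length less than $\ell$ holds two tokens, and Lemma 4 gives $Q_\ell=c$.
* Suppose some gap is at least $q+2$. Since $q+2\le m$, some block contains $q+2$ equal spins, so $Q_m>1$.
* Suppose some gap is at most $q-1$. Its run and the two neighbouring runs have total length $N\ge m$. A block inside these three runs has at most $q-1$ spins of the middle sign, so $Q_m>1$.

Hence a three-token configuration attains (7) exactly when it is balanced.

**Five or more tokens.** It suffices to show that $\delta_0>2$, since then the first inequality in (6) is strict. In case (4) the drift is at least $4$. In case (5) it exceeds $2$ if $N>5$, because then $m>3N/5$.

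This leaves case (5) with $N=K=5$, where $\ell=2$ and $c=8/5$. If exactly processes $1$ and $3$ pass their tokens, one token remains, and Lemma 4 gives $Q_2'=16/5>c$. So the inequality $\Phi'\ge Q_m'+c$ used in (5) is strict with positive probability, and again $\delta_0>2$. ∎

## 4. Remarks

**Where $4/27$ comes from.** For $\ell=\lambda N$, the constant $c$ is about $(\lambda^2-2\lambda^3)N^2$. This is largest at $\lambda=1/3$, where it equals $N^2/27$. To leading order, the potential starts at $N^2/27$ or higher and climbs to $N^2/3$ at speed at least $2$. The constant is therefore $\frac12\big(\frac13-\frac1{27}\big)=\frac4{27}$.

**Relation to the known cubic.** The sum $Q_m+Q_\ell$ has drift exactly $K-1$, so
$$
\frac12\Big(\frac{N^2+2}3-Q_m-Q_\ell\Big)=\mathbb E\sum_{t<T}\frac{K_t-1}2 ,
$$
where $K_t$ is the number of tokens at time $t$. Haslegrave [5] showed that the right side is the cubic potential used in [1, 3, 5]. This is the decomposition mentioned in the introduction. Replacing $Q_\ell$ by $\max(Q_\ell,c)$ is what improves the constant from $1/6$ to $4/27$.

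**Biased coins.** Suppose tokens move with probability $p\in(0,1)$, a variant also treated in [2]. In Lemma 3 the mean becomes $(1-p)a+pb$ and the variance becomes $4p(1-p)v$. Since
$$
\big((1-p)a+pb\big)^2=(1-p)a^2+pb^2-4p(1-p)\Big(\frac{a-b}2\Big)^2,
$$
the drift in that lemma is multiplied by $4p(1-p)$. Both theorems therefore hold with the stated values divided by $4p(1-p)$.
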